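# The H³ index of two-dimensional SPT phases from a single cone algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ogata's theorem that two-dimensional symmetry protected topological (SPT) phases carry an invariant in $H^3(G,\mathbb T)$. In a short-range entangled state, the von Neumann algebra of a cone is a tensor product of two factors, one for each boundary ray. This decomposition is unique up to inner automorphisms. The symmetry therefore acts on each factor modulo inner automorphisms, and the index is the classical obstruction of that action. It can be read off in any cone, which makes it invariant. We check that it equals Ogata's index and that every class occurs.

## 1. Introduction

### Setting and results

Let $\mathcal A=\bigotimes_{x\in\mathbb Z^2}M_d(\mathbb C)$, $d\ge2$, with an on-site action $\beta_g=\bigotimes_x\operatorname{Ad}U(g)$ of a group $G$. Write $\mathcal A_X$ for the algebra of $X\subset\mathbb Z^2$, and $E_X$ for the trace-preserving conditional expectation onto it. Put $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$.

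We use the definitions of [Og]. Consider uniformly bounded finite-range interactions $\Phi$ that have a unique ground state $\omega_\Phi$, with a gapped GNS Hamiltonian. Write $\Phi_0\sim\Phi_1$ if they are joined by a path $\Phi(s)$ of such interactions with the following properties.

- The ranges are bounded above and the gaps are bounded away from zero, uniformly in $s$.
- The terms $\Phi(X,s)$ are $C^1$ in $s$. They and their derivatives are bounded, and their difference quotients converge, uniformly in $X$ and $s$.
- For some $C$ and $0<\eta<1$, the function $s\mapsto\omega_{\Phi(s)}(A)$ is differentiable, with derivative bounded by $C(\|A\|+\sup_ne^{n^\eta}\|A-E_{\Lambda_n}A\|)$, whenever this quantity is finite.

Write $\Phi_0\sim_\beta\Phi_1$ if all terms along the path can be taken $\beta$-invariant. Let $\mathcal P_{SL\beta}$ be the set of $\beta$-invariant interactions that are $\sim$-equivalent to an on-site interaction.

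**Theorem A.** *There is an index $\operatorname{ind}(\omega_\Phi)\in H^3(G,\mathbb T)$, defined for all $\Phi\in\mathcal P_{SL\beta}$, which is invariant under $\sim_\beta$.*

A constant map would also be invariant, so we identify the index as well.

**Theorem B.** *The index equals Ogata's. It is trivial on invariant pure product states and multiplicative under stacking. If $G$ is finite and $U$ is the regular representation, it takes every value in $H^3(G,\mathbb T)$.*

The proof of Theorem A works for any discrete group $G$.

### Previous work

The classification by group cohomology was proposed by Chen, Gu, Liu and Wen [CGLW]. Else and Nayak [EN] interpreted the class as the obstruction to cutting an edge symmetry in two.

Theorem A, for finite $G$, is due to Ogata [Og]. She truncates the symmetry to a half-plane and corrects it along the boundary so that it preserves the state. The corrections come from the homogeneity of the pure state space of a UHF algebra. Five successive lemmas remove the dependence on choices. Invariance follows from an equivariant conical factorization of quasi-local automorphisms.

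Sopenko [So1] independently constructed an index for invertible states, with a shorter proof. He also corrects a truncated symmetry, using the triviality of one-dimensional invertible phases [KSY]. The index is revisited in terms of conical partitions in [So2].

For states prepared by symmetric finite-depth entanglers, Bols, De Roeck, De Wilde and Carvalho [BDDC] define the index through a boundary algebra and prove that it is complete. Boundary von Neumann algebras of invertible states appear in [JST].

### What is new

The new ingredients are the uniqueness statement in Proposition 4 and the definition of the index that it allows. They remove three parts of the earlier arguments.

1. **The symmetry is never corrected along a boundary.** We use its given action on a cone algebra. Neither homogeneity of pure states nor a classification in one dimension is needed.
2. **One uniqueness statement handles the choices.** For a given cone, the only auxiliary structure is a tensor decomposition, and any two are unitarily conjugate.
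3. **No equivariant factorization is needed.** One short non-equivariant estimate, Lemma 2, gives both existence and invariance.

Several ideas are borrowed. Lemma 2 is a version of the conical factorization of [Og, NO], proved here with the calculus of generators used in [So1]. The use of local computability to compare the two sides of an interface follows the one-dimensional argument of [KSY].

We use two standard analytic results, which are also inputs to [Og]: the Lieb–Robinson bound [NSY] and automorphic equivalence [MO]. Both are stated in the Appendix. We also use two textbook facts. Here and below, tensor products of von Neumann algebras are spatial.

- **(T1)** If $N\subset B$, then $(1\otimes N)'\cap(A\otimes B)=A\otimes(N'\cap B)$ [Ta, IV.5.9–5.10].
- **(T2)** If $A\otimes B$ is a type I factor, so are $A$ and $B$ [Ta, V.2.30].

## 2. Cutting a short-range entangled state

### Flows

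Let $B(x,r)$ be the closed ball in $\mathbb Z^2$. A *generator* is a family $K=(K_x(t))$ of self-adjoint elements of $\mathcal A$, indexed by $x\in\mathbb Z^2$ and norm continuous in $t\in[0,1]$, such that
$$
\|K_x(t)\|\le C_0,\qquad \|K_x(t)-E_{B(x,r)}K_x(t)\|\le C_p(1+r)^{-p}\quad(r\ge0,\ p\ge1).\tag{1}
$$
Put $|K_x|=\sup_t\|K_x(t)\|$. Call $K$ *invariant* if every $K_x(t)$ is $\beta$-invariant.

If only finitely many $K_x$ are nonzero, let $\tau^K_t=\operatorname{Ad}V(t)$, where $\dot V=i\sum_xK_xV$ and $V(0)=1$. In general, $\tau^K_t$ is the pointwise norm limit of the flows of the truncations to $x\in\Lambda_n$. Write $\tau^K=\tau^K_1$. The following facts are standard, and we derive them in the Appendix.

**Lemma 1.**

(a) *The limit $\tau^K_t$ exists and is an automorphism.*

(b) *Applying $(\tau^L_t)^{\pm1}$ termwise to a generator gives a generator. If $K_x(t)=L_x(t)+\tau^L_t(N_x(t))$, then $\tau^K=\tau^L\tau^N$.*

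(c) *If $\Phi_0\sim\Phi_1$, then $\omega_{\Phi_1}=\omega_{\Phi_0}\circ\tau^K$ for some generator $K$. If $\Phi_0\sim_\beta\Phi_1$, then $K$ can be taken invariant.*

By (b), for any generators $K,L$ there is a generator $N$ with
$$
\tau^K=\tau^L\tau^N,\qquad |N_x|=|K_x-L_x|.\tag{2}
$$

A state is *short-range entangled* (SRE) if it equals $\omega_0\circ\tau^K$ for a pure product state $\omega_0$. We do not assume that $\omega_0$ is invariant. By (b), flows preserve the class of SRE states.

If $\Phi\in\mathcal P_{SL\beta}$, then $\omega_\Phi$ is invariant by uniqueness. It is SRE by (c), since the unique ground state of an on-site interaction is a pure product state. For Theorem A, it therefore suffices to define the index on invariant SRE states and to show that flows of invariant generators preserve it.

### Cones

We identify an arc $J$ of the circle with the cone $\{x\in\mathbb Z^2:\arg x\in J\}$, with the convention $\arg0=0$. All arcs have positive length. Automorphisms of $\mathcal A_J$ are extended to $\mathcal A$ by the identity.

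If a closed arc $J'$ lies in the interior of $J$, there is $c>0$ such that $B(x,c|x|)\subset J$ for all $x\in J'$. So (1), with $p=3$, gives
$$
\sum_{x\in J'}|K_x-E_JK_x|<\infty.\tag{3}
$$
The maps $E_X$ are commuting contractions. Hence applying any one of them to each term of a generator gives another generator.

**Lemma 2.** *Let $J_1,\dots,J_n$ be disjoint open arcs, and let $J_i'\subset J_i$ be closed arcs. Suppose that $|K_x-L_x|$ is summable over $x\notin\bigcup_iJ_i'$. Then*
$$
\tau^K=\tau^L\,\sigma_1\cdots\sigma_n\operatorname{Ad}u
$$
*for some $\sigma_i\in\operatorname{Aut}\mathcal A_{J_i}$ and some unitary $u\in\mathcal A$.*

*Proof.* Take $N$ as in (2). Put $N'_x=E_{J_i}N_x$ for $x\in J_i'$, and $N_x'=0$ for all other $x$. Then $\tau^{N'}$ has the form $\sigma_1\cdots\sigma_n$.

By the hypothesis and (3), $\sum_x|N_x-N'_x|<\infty$. Applying (2) again gives $\tau^N=\tau^{N'}\tau^{N''}$ with $\sum_x|N''_x|<\infty$. The sum $\sum_xN''_x(t)$ converges in $\mathcal A$ uniformly in $t$, so $\tau^{N''}$ is inner. ∎

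Let $\omega$ be an SRE state with GNS representation $(\rho,\mathcal H)$, and put
$$
M(I)=\rho(\mathcal A_I)''.
$$
This is a factor, because its centre commutes with both $M(I)$ and $M(I^c)$, and $\rho$ is irreducible.

**Lemma 3 (cutting).** *Cut the circle at $n\ge2$ points into half-open arcs $S_1,\dots,S_n$, and let $\varepsilon>0$. There are a decomposition $\mathcal H=\bigotimes_i\mathcal H_i$ and irreducible representations $\rho_i$ of $\mathcal A_{S_i}$ on $\mathcal H_i$ such that*
$$
M(I)=\bigotimes_i\rho_i(\mathcal A_{I\cap S_i})''\tag{4}
$$
*for every arc $I$ whose endpoints are at distance at least $\varepsilon$ from the cuts.*

*Proof.* Decrease $\varepsilon$ so that the open $\varepsilon$-neighbourhoods $J_j$ of the cuts are disjoint. Write $\omega=\omega_0\circ\tau^K$, and let $\rho_0$ be the GNS representation of $\omega_0$.

Put $L_x=E_{S_i}K_x$ for $x\in S_i$. Both $\rho_0$ and $\tau^L$ factorize over the $S_i$. Hence $\rho_0\tau^L=\bigotimes_i\rho_i$ with each $\rho_i$ irreducible.

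By (3), $|K_x-L_x|$ is summable outside the closed $\varepsilon/2$-neighbourhoods of the cuts. By Lemma 2, $\rho=\rho_0\tau^K$ is unitarily equivalent to $(\bigotimes_i\rho_i)\sigma_1\cdots\sigma_n$, where $\sigma_j\in\operatorname{Aut}\mathcal A_{J_j}$. Each $J_j$ lies in $I$ or in its complement, so $\sigma_j(\mathcal A_I)=\mathcal A_I$. This gives (4). ∎

Each application below involves finitely many arcs whose endpoints avoid the cuts. We always take $\varepsilon$ so small that (4) holds for all of them.

## 3. A cone algebra splits uniquely

Let $I=[a,b]$ with $0<b-a<2\pi$. A *splitting* of $M(I)$ is a pair $(P,Q)$ of commuting subfactors such that multiplication identifies $P\otimes Q$ with $M(I)$, and
$$
M([a,a+\delta])\subset P,\qquad M([b-\delta,b])\subset Q\qquad\text{for some }\delta>0.
$$
By (T1), $P$ and $Q$ are each other's commutants in $M(I)$.

**Proposition 4.** *Splittings exist, and any two are conjugate by a unitary in $M(I)$.*

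*Proof.* For existence, cut at one interior point of $I$ and one point outside $I$. Then (4) is a splitting.

Now take two splittings. Choose $\delta<(b-a)/4$ so that both satisfy the inclusions above with $2\delta$ in place of $\delta$. Cut at $a+\delta$, at $b-\delta$, and at a point outside $I$. Then (4) gives
$$
\begin{aligned}
M(I)&=P_0\otimes F\otimes Q_0,\\
M([a,a+2\delta])&=P_0\otimes F_a\otimes1,\\
M([b-2\delta,b])&=1\otimes F_b\otimes Q_0.
\end{aligned}
$$
The middle sector lies entirely in $I$, so $F$ is the algebra of all bounded operators on a separable Hilbert space. Its subalgebras $F_a$ and $F_b$ are infinite-dimensional, since each contains infinitely many spins.

Let $(P,Q)$ be either splitting. Since $Q$ commutes with $P_0\subset P$, we have $Q_0\subset Q\subset F\otimes Q_0$. By (T1),
$$
P=Q'\cap M(I)=P_0\otimes F_P,\qquad\text{where}\quad F_P=Q'\cap(F\otimes Q_0)\subset Q_0'\cap(F\otimes Q_0)=F.
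$$
Symmetrically, $Q=F_Q\otimes Q_0$ with $F_Q\subset F$. Thus $M(I)=P_0\otimes F_P\otimes F_Q\otimes Q_0$. Taking the relative commutant of $P_0\otimes Q_0$ gives
$$
F=F_P\otimes F_Q.
$$

By (T2), $F_P$ and $F_Q$ are type I factors. They contain $F_a$ and $F_b$ respectively, so both are isomorphic to $B(\ell^2)$. The decompositions of $F$ given by the two splittings are therefore related by an automorphism of $F$. Every automorphism of $F$ is inner, and an implementing unitary carries one splitting to the other. ∎

## 4. The index and its invariance

### The classical obstruction

We recall a construction of Eilenberg–MacLane and Connes [EM, Co], with its verification. A *$G$-kernel* on a factor $P$ is a homomorphism $\theta:G\to\operatorname{Aut}P/\operatorname{Inn}P$.

Choose lifts $\theta_g$ and unitaries $u_{g,h}\in P$ with $\theta_g\theta_h=\operatorname{Ad}(u_{g,h})\theta_{gh}$. Since $P$ has trivial centre, associativity gives scalars $c(g,h,k)\in\mathbb T$ with
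$$
u_{g,h}u_{gh,k}=c(g,h,k)\,\theta_g(u_{h,k})u_{g,hk}.\tag{5}
$$

Use (5) to rewrite $u_{g,h}u_{gh,k}u_{ghk,l}$ as a multiple of $\theta_g\theta_h(u_{k,l})\theta_g(u_{h,kl})u_{g,hkl}$. Starting with the first two factors gives the scalar $c(g,h,k)c(g,hk,l)c(h,k,l)$. Starting with the last two gives $c(gh,k,l)c(g,h,kl)$. So $c$ is a 3-cocycle.

Changing the phases of the $u_{g,h}$ changes $c$ by a coboundary. If the lifts are changed to $\operatorname{Ad}(z_g)\theta_g$, we may use the unitaries $z_g\theta_g(z_h)u_{g,h}z_{gh}^*$. Both sides of (5) are then multiplied by $z_g\theta_g(z_h)\theta_g\theta_h(z_k)$ on the left and by $z_{ghk}^*$ on the right, so $c$ is unchanged.

Hence $\operatorname{Ob}(\theta)=[c]\in H^3(G,\mathbb T)$ is well defined. By (5), it is multiplicative under tensor products and trivial for a genuine action.

We also need the following elementary fact about factors $P$ and $Q$.

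- **(T3)** If $\theta\otimes\kappa$ is inner on $P\otimes Q$, then $\theta$ and $\kappa$ are inner.

Indeed, suppose $\theta\otimes\kappa=\operatorname{Ad}w$. Choose a normal functional $\varphi$ on $Q$ with $y=(\mathrm{id}\otimes\varphi)(w)\ne0$. Then $yp=\theta(p)y$ for all $p\in P$. So $y^*y$ and $yy^*$ are central, and $y$ is a multiple of a unitary implementing $\theta$. The same argument applies to $\kappa$.

### Proof of Theorem A

Let $\omega$ be an invariant SRE state. Then $\beta$ is unitarily implemented on $\mathcal H$, and so extends to an action on every $M(I)$.

**Step 1: definition.** Take a splitting $(P,Q)$ of $M([a,b])$. Since $\beta_g$ preserves every cone algebra, $(\beta_g(P),\beta_g(Q))$ is also a splitting. By Proposition 4, there are unitaries $v_g\in M([a,b])$ with
$$
\operatorname{Ad}(v_g)\beta_g=\theta_g\otimes\kappa_g\quad\text{on }P\otimes Q.\tag{6}
$$
By (T3), $\theta$ and $\kappa$ are $G$-kernels, and they do not depend on the choice of $v_g$. Any other splitting is conjugate to $(P,Q)$ by an inner automorphism, which transports these kernels to those of the other splitting. Therefore
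$$
\operatorname{ind}(\omega;a,b):=\operatorname{Ob}(\kappa)=\operatorname{Ob}(\theta)^{-1}\tag{7}
$$
is well defined. The second equality holds because $\theta\otimes\kappa$ lifts to the genuine action $\beta$.

**Step 2: independence of the cone.** Let $a'<a<b<a'+2\pi$. Cut at a point of $(a,b)$ and a point outside $[a',b]$. By (4), we obtain splittings of $M([a,b])$ and $M([a',b])$ with the same second factor $Q$.

Take $v_g\in M([a,b])$ as in (6). On the larger algebra, $\operatorname{Ad}(v_g)\beta_g$ still preserves $Q$, and hence also its relative commutant. So both cones give the same kernel $\kappa$, and (7) does not depend on $a$.

The same argument with $P$ and $\theta$ shows that (7) does not depend on $b$. Any two cones are connected by moving one endpoint at a time. We write $\operatorname{ind}(\omega)$ for the common value.

**Step 3: locality.** Suppose the GNS representations of two invariant SRE states have unitarily equivalent restrictions to some $\mathcal A_{[a,b]}$. The resulting isomorphism of cone algebras preserves the algebras of subcones, so it maps splittings to splittings. It intertwines the two actions of $G$, because it does so on the weakly dense image of $\mathcal A_{[a,b]}$. Hence the two states have the same index.

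**Step 4: invariance.** Let $K$ be an invariant generator. Put $L_x=K_x$ on the right half-plane $[-\pi/2,\pi/2]$, and $L_x=0$ elsewhere. The states $\omega$, $\omega\circ\tau^L$ and $\omega\circ\tau^K$ are invariant and SRE. Lemma 2, applied to the pairs $(K,L)$ and $(L,0)$, gives
$$
\tau^K=\tau^L\sigma\operatorname{Ad}u,\qquad \tau^L=\sigma'\operatorname{Ad}u',
$$
with $\sigma$ supported in $(\pi/4,7\pi/4)$ and $\sigma'$ supported in $(-3\pi/4,3\pi/4)$.

Thus $\rho\tau^K$ and $\rho\tau^L$ are unitarily equivalent on the cone $[-\pi/4,\pi/4]$. Likewise, $\rho\tau^L$ and $\rho$ are unitarily equivalent on the cone $[3\pi/4,5\pi/4]$. By Step 3,
$$
\operatorname{ind}(\omega\circ\tau^K)=\operatorname{ind}(\omega\circ\tau^L)=\operatorname{ind}(\omega).
$$
Together with Lemma 1(c), this proves Theorem A. ∎

## 5. Identification of the index

This section proves Theorem B. It is not needed for Theorem A.

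### Product states and stacking

For an invariant pure product state, dividing the cone along an interior ray gives a $\beta$-invariant splitting. Then $\kappa$ lifts to an action, and the index is trivial. For a stacked state, the tensor product of two splittings is a splitting. Hence the index is multiplicative.

*Remark.* Sopenko's stacking argument [So1] now extends the index to invariant invertible states. If $\omega\otimes\omega'$ is SRE, let $G$ act trivially on the second system and put $\operatorname{ind}(\omega)=\operatorname{ind}(\omega\otimes\omega')$. Let $\omega''$ be another choice, and let $\omega^\circ$ be $\omega$ with the trivial action. The states $(\omega\otimes\omega')\otimes(\omega^\circ\otimes\omega'')$ and $(\omega\otimes\omega'')\otimes(\omega^\circ\otimes\omega')$ differ only in the order of the on-site factors. A trivial action has trivial index, so the two choices agree.

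### Agreement with Ogata's index

We use only the definition in [Og, §2]. Let $\beta^{\rm up}$ be the symmetry acting on the upper half-plane alone. Ogata chooses an angle $0<\vartheta<\pi/2$ and automorphisms $\eta_g^\pm$ supported in $C_+=[-\vartheta,\vartheta]$ and $C_-=[\pi-\vartheta,\pi+\vartheta]$. She then chooses unitaries $W_g$ and $u_{g,h}$ on $\mathcal H$ that implement, respectively,
$$
\eta^-_g\eta^+_g\beta_g^{\rm up}\qquad\text{and}\qquad
\eta^+_g\beta^{\rm up}_g\eta^+_h(\beta^{\rm up}_g)^{-1}(\eta^+_{gh})^{-1}\in\operatorname{Aut}\mathcal A_{C_+}.
$$
Her index is the class of the cocycle $c$ defined by
$$
u_{g,h}u_{gh,k}=c(g,h,k)\,W_gu_{h,k}W_g^*\,u_{g,hk}.
$$
(In her notation, $\rho$ is realized as $\pi_0\circ(\alpha_L\otimes\alpha_R)\circ\Theta$, where $\Theta$ is supported outside $C_+\cup C_-$, and $u_{g,h}=1\otimes u_R(g,h)$.)

Let $I=[-\pi/2,\pi/2]$ and $\vartheta<\vartheta'<\pi/2$. Cutting at $\pm\vartheta'$ gives
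$$
B(\mathcal H_1)\otimes1\subset M(I),\qquad 1\otimes B(\mathcal H_2)\subset M(C_+^c).
$$
Since $u_{g,h}$ commutes with $M(C_+^c)$, it lies in $M(I)$. The automorphisms $\phi_g=\operatorname{Ad}W_g|_{M(I)}$ satisfy $\phi_g\phi_h=\operatorname{Ad}(u_{g,h})\phi_{gh}$. So Ogata's index is $\operatorname{Ob}(\phi)$.

Put $I_-=[-\pi/2,-\vartheta']$ and $I_+=[\vartheta',\pi/2]$. Then $\phi_g$ is the identity on $M(I_-)$ and equals $\beta_g$ on $M(I_+)$. Now cut at an interior point of $I_-$, at an interior point of $I_+$, and at $\pi$. This gives $M(I)=P\otimes F\otimes Q$, where $P\subset M(I_-)$, the factor $F$ is of type I, and $Q$ is the second factor of a splitting of $M(I_+)$.

Take $v_g\in M(I_+)$ and $\kappa_g$ as in (6) for that splitting. Then $\operatorname{Ad}(v_g)\phi_g$ is the identity on $P$ and equals $\kappa_g$ on $Q$. It therefore preserves $F$, where it is inner. So $\phi=\mathrm{id}\otimes\mathrm{id}\otimes\kappa$ as $G$-kernels, and
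$$
\operatorname{Ob}(\phi)=\operatorname{Ob}(\kappa)=\operatorname{ind}(\omega).
$$

### Every class occurs

We compute the index of the models of [CGLW]. Let $G$ be finite and $\mathbb C^d=\ell^2(G)$, with $U(g)|q\rangle=|gq\rangle$. Functions of the spin values $q_x\in G$ denote diagonal operators. Let $\nu:G^4\to\mathbb T$ be a homogeneous 3-cocycle. Its class $[\nu]$ is represented by $(g,h,k)\mapsto\nu(e,g,gh,ghk)$.

**The model.** Triangulate the plane by the ordered triangles $(x,x+e_1,x+e_1+e_2)$, with sign $+$, and $(x,x+e_2,x+e_1+e_2)$, with sign $-$. To a triangle $\Delta=(x,y,z)$ with sign $\pm$, attach the gate
$$
T_\Delta=\nu(e,q_x,q_y,q_z)^{\pm1}.
$$
These gates commute, so $\alpha=\prod_\Delta\operatorname{Ad}T_\Delta$ is an automorphism. With $t_g(x,y)=\nu(e,g,q_x,q_y)$, the cocycle identity gives
$$
T_\Delta\,\beta_g(T_\Delta)^{-1}=\big(t_g(x,y)\,t_g(y,z)\,t_g(x,z)^{-1}\big)^{\pm1}.\tag{8}
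$$
The two contributions of each edge cancel, so $\alpha$ commutes with $\beta$.

Let $\omega_0$ be the product of the uniform superpositions, and let $p_x$ be the projection onto the orthogonal complement of that vector at $x$. Fix self-adjoint logarithms $T_\Delta=e^{iA_\Delta}$, diagonal and of norm at most $\pi$. Let $\alpha_s$ be built from the gates $e^{isA_\Delta}$, and define
$$
\Phi(\{x\},s)=p_x,\qquad \Phi(x+\Lambda_1,s)=\alpha_s^{-1}(p_x)-p_x.
$$
The dynamics of $\Phi(s)$ is conjugate to the on-site dynamics of $\Phi(0)$. So it has the unique ground state $\omega_0\circ\alpha_s$, with gap 1.

The first two path conditions of §1 are clear. The third follows by telescoping, since $\|\frac d{ds}\alpha_s(A)\|\le Cn^2\|A\|$ for $A\in\mathcal A_{\Lambda_n}$. Thus $\Phi(1)\in\mathcal P_{SL\beta}$, with ground state $\omega=\omega_0\circ\alpha$.

**A splitting.** Let $H=[0,\pi]$ be the upper half-plane, with parts $H_+=H\cap\{x_1\ge0\}$ and $H_-=H\cap\{x_1<0\}$. Let $\alpha_H$ be built from the triangles in $H$, and $\alpha_\partial$ from those in the strip $-1\le x_2\le0$. On $\mathcal A_H$ we have
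$$
\tilde\rho:=\rho\,\alpha_H^{-1}=\rho_0\,\alpha_\partial.
$$
Only two gates of $\alpha_\partial$ cross the line $x_1=-\frac12$. Removing them changes $\tilde\rho$ by a unitary equivalence, so
$$
M(H)=\tilde\rho(\mathcal A_{H_+})''\otimes\tilde\rho(\mathcal A_{H_-})''.
$$

Let $w$ be the product of the finitely many gates of $\alpha_H$ that meet both $[0,\pi/4]$ and $H_-$, or both $[3\pi/4,\pi]$ and $H_+$. Then $\alpha_H$ maps the algebras of these two cones into $w\mathcal A_{H_+}w^*$ and $w\mathcal A_{H_-}w^*$ respectively. So the displayed decomposition is conjugate by $\tilde\rho(w)$ to a splitting, and it computes the index.

**The cocycle.** In the representation $\tilde\rho$, the symmetry acts as $\alpha_H\beta_g\alpha_H^{-1}$. Write $j$ for the site $(j,0)$. By (8), this action is $\prod_{j\in\mathbb Z}\operatorname{Ad}t_g(j,j+1)\circ\beta_g$. Removing the single gate $t_g(-1,0)$ puts it in the form (6), with
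$$
\theta_g=\prod_{j\ge0}\operatorname{Ad}t_g(j,j+1)\circ\beta_g\quad\text{on }\mathcal A_{H_+}.
$$
On the edge $(j,j+1)$, the cocycle identity gives
$$
t_g\,\beta_g(t_h)\,t_{gh}^{-1}=\nu(e,g,gh,q_{j+1})\,\nu(e,g,gh,q_j)^{-1}.
$$
The product over $j\ge0$ telescopes, so we may take $u_{g,h}=\nu(e,g,gh,q_0)^{-1}$. Then (5) and the cocycle identity give
$$
c(g,h,k)=\frac{\nu(g,gh,ghk,q_0)\,\nu(e,g,ghk,q_0)}{\nu(e,gh,ghk,q_0)\,\nu(e,g,gh,q_0)}=\nu(e,g,gh,ghk)^{-1}.
$$
By (7), $\operatorname{ind}(\omega)=[\nu]$. This completes the proof of Theorem B. ∎

## Appendix. The standard facts about flows

**Lieb–Robinson bound** [NSY, Theorem 3.1]. Let $f(r)=e^{-\mu r}(1+r)^{-p}$, with $\mu\ge0$ and $p\ge3$. Let $\Psi(X,t)$ be a norm-continuous interaction with finitely many nonzero terms, such that
$$
\sum_{X\ni y,z}\|\Psi(X,t)\|\le\lambda f(|y-z|)\qquad\text{for all }y,z,t.
$$
Let $\gamma$ be its evolution between times $s$ and $t$. For disjoint finite sets $Y,Z$ and for $A\in\mathcal A_Y$, $B\in\mathcal A_Z$,
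$$
\|[\gamma(A),B]\|\le Ce^{v|t-s|}\|A\|\|B\|\sum_{y\in Y,\,z\in Z}f(|y-z|),
$$
where $C$ and $v$ depend only on $f$ and $\lambda$.

The map $E_X$ is an average over conjugations by unitaries supported outside $X$. Hence, for $A\in\mathcal A_{B(x,r)}$,
$$
\|\gamma(A)-E_{B(x,2r)}\gamma(A)\|\le C'e^{v|t-s|-\mu r}(1+r)^{4-p}\|A\|.\tag{9}
$$

*Proof of Lemma 1(a) and (b).* Call a generator *finite* if it has finitely many nonzero terms. For such $K$, put $\tau^K_{t,s}=\tau^K_t(\tau^K_s)^{-1}$, and expand
$$
K_x=E_{\{x\}}K_x+\sum_{j\ge1}(E_{B(x,j)}-E_{B(x,j-1)})K_x.
$$
The $j$-th term decays faster than any power of $j$. A pair $y,z$ lies in $O((1+j)^2)$ balls of radius $j$, and in none if $j<|y-z|/2$. So the partial sums satisfy the Lieb–Robinson hypothesis for $\mu=0$ and every $p$, with $\lambda$ depending only on $p$ and the constants in (1). They converge in norm, so (9) holds for $\tau^K_{t,s}$. Approximating by $E_{B(x,r)}$ gives:

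$(*)$ The map $\tau^K_{t,s}$ sends a family obeying (1) to a family obeying (1). The new constants depend only on the old ones and on those of $K$.

Let $K,L$ be finite generators and let $A$ be local. Differentiating $\tau^K_{t,u}\tau^L_{u,s}(A)$ in $u$ gives Duhamel's estimate
$$
\begin{aligned}
\|\tau^K_{t,s}(A)-\tau^L_{t,s}(A)\|
&\le\sum_x\int_0^1\big\|[K_x(u)-L_x(u),\tau^L_{u,s}(A)]\big\|\,du\\
&\le C_A\sum_x\int_0^1\min\big\{\|K_x(u)-L_x(u)\|,\ (1+|x|)^{-3}\big\}\,du.
\end{aligned}
$$
For the decay in $x$, approximate the two entries of the commutator in the balls of radius $|x|/3$ about $x$ and $0$. The constant $C_A$ depends only on $A$ and the constants in (1).

Now let $K$ be any generator. Let $K^n$ be finite generators that obey (1) with common constants and converge to $K$ for each $x$ and $t$. By dominated convergence, $\tau^{K^n}_{t,s}(A)$ converges uniformly in $t,s$, and *the limit does not depend on the approximating sequence*. The limits of $\tau^{K^n}_{t,0}$ and $\tau^{K^n}_{0,t}$ extend to mutually inverse automorphisms. They are strongly continuous in $t$ and inherit $(*)$. This proves (a) and the first assertion of (b).

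For finite generators, the composition formula in (b) is the product rule. In general, apply it to truncations $L^n,N^n$. The generators $L^n+\tau^{L^n}(N^n)$ have common constants by $(*)$ and converge termwise to $K$, so the formula passes to the limit. ∎

**Automorphic equivalence** [MO, Theorem 1.3]. Let $\Phi(s)$ be a path as in §1, and put $H_n(s)=\sum_{X\subset\Lambda_n}\Phi(X,s)$. There is a real integrable function $w$, decaying faster than any power, with the following property. Define
$$
D_n(s)=\int_{\mathbb R}dt\,w(t)\int_0^tdu\;e^{iuH_n(s)}\dot H_n(s)e^{-iuH_n(s)},\tag{10}
$$
and let $\dot V_n=iD_nV_n$ with $V_n(0)=1$. Then $\operatorname{Ad}V_n(1)$ converges pointwise in norm to an automorphism $\gamma$, and $\omega_{\Phi(0)}=\omega_{\Phi(1)}\circ\gamma$.

*Proof of Lemma 1(c).* Define $K^n_x(s)$ by replacing $\dot H_n(s)$ in (10) with
$$
\sum_{X:\ x\in X\subset\Lambda_n}\dot\Phi(X,s)/|X|.
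$$
Then $\sum_xK^n_x=D_n$. For $r$ larger than the interaction range, (9) with $\mu=1$ and $p=4$ gives
$$
\|K_x^n(s)-E_{B(x,2r)}K^n_x(s)\|\le C\int_{\mathbb R}|t\,w(t)|\min\{1,e^{v|t|-r}\}\,dt.
$$
The right side decays faster than any power of $r$. So the $K^n$ obey (1) with common constants.

By Duhamel's estimate and (9), the finite-volume evolutions of a local observable converge uniformly in $s$ and for bounded $u$. Hence $K^n_x(s)$ converges uniformly in $s$, and the limits form a generator $K$. By the independence of the approximating sequence proved above, $\gamma=\tau^K$.

If the path is invariant, then so is every $K^n_x(s)$, and hence so is $K$. Applying this to the reversed path gives (c). ∎
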